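\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill~\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}
\title{Long Blocks and Longest Common Subsequences:\\ A Short Proof via Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent uniform random strings of length $2d$, and overwrite the middle $d^\beta$ letters of one of them, $1/2<\beta<1$, with a single repeated letter. Under a differentiability assumption, Amsalu, Houdr\'e and Matzinger showed that a Longest Common Subsequence (LCS) typically uses almost all of this block for a binary alphabet, and almost none of it for larger alphabets. They also showed that restoring the random letters lengthens the LCS by at least an explicit multiple of $d^\beta$.

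We give a short proof of these results, with the same probability bounds, for all alphabets at once. It rests on the exact concavity of the expected LCS length in the length of one string, and needs no rate of convergence. It also shows that the lengthening of the LCS holds without any differentiability assumption.
\end{abstract}

\section{Introduction}

An \emph{alignment} of two finite strings $x$ and $y$ pairs some letters of $x$ with equal letters of $y$, respecting their order. The other letters are \emph{aligned with gaps}. The largest possible number of pairs, denoted by $L(x;y)$, is the length of a Longest Common Subsequence (LCS), and an alignment achieving it is \emph{optimal}.

Fix the alphabet $\{0,\ldots,k-1\}$, $k\ge2$. Let $f(a,b)$ be the expected LCS length of two independent iid uniform strings of lengths $a$ and $b$. Directly from the definition, $f$ is symmetric and superadditive,
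\begin{equation}\label{super}
f(a,b)=f(b,a),\qquad f(a+a',b+b')\ge f(a,b)+f(a',b'),
\end{equation}
and $f(a,\cdot)$ is non-decreasing and $1$-Lipschitz. We extend $f(a,\cdot)$ to $[0,\infty)$ by linear interpolation. It is a classical consequence of \eqref{super} that the \emph{mean LCS-function}
\begin{equation}\label{mean}
\gamma_k(p):=\lim_{n\to\infty}\frac{f(\lfloor n-np\rfloor,\lfloor n+np\rfloor)}{n},\qquad -1<p<1,
\end{equation}
exists and is even and concave. Its maximum $\gamma_k^*:=\gamma_k(0)$ is the constant of Chv\'atal and Sankoff \cite{CS}. Let $p_M$ be the largest point where this maximum is attained.

Amsalu, Houdr\'e and Matzinger \cite{AHM} found that the way optimal alignments treat a long constant block depends on the sign of $k\gamma_k^*-2$. If $k\gamma_k^*>2$, the case of three or more letters, most of the block is aligned with gaps. If $k\gamma_k^*<2$, the binary case, most of it is aligned with letters. In both cases, replacing the block by iid letters lengthens the LCS, and this is the starting point of their work \cite{AHM2} on the variance.

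The proofs in \cite{AHM} assume that $\gamma_k$ is differentiable at $p_M$. We will use only the condition
\begin{equation}\label{cone}
\sigma<\left|\gamma_k^*-\frac2k\right|,\qquad\text{where }\ \sigma:=\gamma_k'(0^-)=-\gamma_k'(0^+)\ge0.
\end{equation}
Differentiability at $p_M$ forces $\sigma=0$: this is immediate if $p_M=0$, and otherwise $\gamma_k$ is constant near $0$. It therefore implies \eqref{cone} in both of the above cases. Conditions of the type \eqref{cone} are already proposed in \cite{AHM}, with a sketch of the changes they require. Differentiability has recently been established for planar last passage percolation with iid weights \cite{JRS}, but the weights in the LCS problem are dependent, and we make no use of that result.

The only earlier proof known to us is the original one. It relies on Alexander's theorem \cite{Alex} that the convergence in \eqref{mean} has rate $\sqrt{\ln n/n}$, uniformly in $p$. It then locates the optimal alignments and modifies them in four different ways, with the help of eight auxiliary events. The proof below has one auxiliary event, does not locate the optimal alignments, and does not use Alexander's theorem or any other rate of convergence. Apart from the facts just recalled, the only result we quote is the bounded differences inequality.

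Several of the ideas are borrowed. The three-piece decomposition of an alignment and the comparison of $1$ with $k\gamma_k^*/2$ come from \cite{AHM}. The crossing inequality \eqref{monge} is the Monge property, well known in string algorithms (see \cite{AALM,Tiskin}). Deriving convexity or concavity of means from crossing paths goes back, in first passage percolation, to Alm and Wierman \cite{AW}. The combination of symmetry and superadditivity in Lemma~\ref{gain} appears, for example, in \cite{LMT}.

Section~\ref{ideas} outlines the argument, Section~\ref{statements} states the results, and Section~\ref{proofs} contains the complete proofs.

\section{Main Ideas}\label{ideas}

Write the string with the block as $X=U0^\ell V$, where $U$ and $V$ are iid of length $m=d-\ell/2$, and let $Y$ be the other string. Aligning $j$ letters of the block uses up about $kj$ letters of $Y$, and the rest of $Y$ is shared between $U$ and $V$. The key fact is that $f(m,\cdot)$ is concave for every finite $m$, and not only in the limit. It is used twice.

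\paragraph{I) Equal shares are best.}
By concavity, the expected score of $U$ and $V$ is largest when they receive pieces of equal length. So, up to fluctuations, $L(X;Y)$ is the maximum of the deterministic function
\begin{equation}\label{Phi}
\Phi(j):=j+2f\left(m,d-\frac{kj}2\right),\qquad 0\le j\le\ell.
\end{equation}

\paragraph{II) Slopes converge.}
When concave functions converge, however slowly, their slopes over intervals, however short, are controlled by the derivatives of the limit. Thus, if $\sigma=0$, every slope of $\Phi$ is close to $1-k\gamma_k^*/2$. The sign of this number decides whether $\Phi$ is largest at $j=0$ or at $j=\ell$.

\section{Statements of Results}\label{statements}

Fix $1/2<\alpha<\beta<1$. For an integer $d\ge1$, let $\ell$ be $d^\beta$ rounded up to an even integer, and let $m:=d-\ell/2$. Let $X^*$ and $Y$ be independent iid uniform strings of length $2d$. Write $U$ and $V$ for the first and the last $m$ letters of $X^*$, and set
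$$X:=U0^\ell V.$$
By symmetry, the choice of the letter $0$ for the block is immaterial. Fix also constants $\gamma_k^a<\gamma_k^*$ and $\tilde c_H<(k+1)\gamma_k^*/2-1$. For $k=2$, the latter bound is $3\gamma_2^*/2-1$. The results concern the following four events.
\begin{itemize}
\item[$E^d$:] Every optimal alignment of $X$ and $Y$ aligns fewer than $d^\alpha$ letters of the block with letters.
\item[$K^d$:] $L(X^*;Y)-L(X;Y)\ge\gamma_k^ad^\beta/2-d^\alpha$.
\item[$G^d$:] Every optimal alignment of $X$ and $Y$ aligns fewer than $d^\alpha$ letters of the block with gaps.
\item[$H^d$:] $L(X^*;Y)-L(X;Y)\ge\tilde c_Hd^\beta$.
\end{itemize}
In \cite{AHM}, the events $E^d$ and $G^d$ are also expressed by the inequalities
$$L(UV;Y)+d^\alpha>L(X;Y)\qquad\text{and}\qquad L(X;Y)>L(U0^{\ell-\lceil d^\alpha\rceil}V;Y).$$
Our versions imply these. For the first, delete from an optimal alignment the pairs involving the block. If the second failed, an optimal alignment of the shortened string would also be optimal for $X$, while aligning at least $d^\alpha$ letters of the block with gaps.

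\begin{theorem}\label{three}
Suppose that $k\gamma_k^*>2$. For some $C_K>0$ and every $d\ge1$,
$$\P(K^d)\ge1-e^{-C_Kd^{2\alpha-1}}.$$
If moreover \eqref{cone} holds, in particular if $\gamma_k$ is differentiable at $p_M$, then for some $C_E>0$ and every $d\ge1$,
$$\P(E^d)\ge1-e^{-C_Ed^{2\alpha-1}}.$$
\end{theorem}

\begin{theorem}\label{two}
Suppose that $k\gamma_k^*<2$. For some $C_H>0$ and every $d\ge1$,
$$\P(H^d)\ge1-e^{-C_Hd^{2\alpha-1}}.$$
If moreover \eqref{cone} holds, in particular if $\gamma_k$ is differentiable at $p_M$, then for some $C_G>0$ and every $d\ge1$,
$$\P(G^d)\ge1-e^{-C_Gd^{2\alpha-1}}.$$
\end{theorem}

These statements contain Theorems~3.1 and~3.2 of \cite{AHM}, where differentiability at $p_M$ is assumed for all four bounds.

\section{The Proofs}\label{proofs}

For a string $y$, write $y(s,t]:=y_{s+1}\ldots y_t$, which is empty if $s=t$. Whenever the function $\Phi$ of \eqref{Phi} appears, $d$ is taken so large that $k\ell\le2d$. All $o(\cdot)$ terms are deterministic and refer to $d\to\infty$.

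\subsection{Proofs For iid Strings}

\begin{lemma}\label{concave}
For every integer $a\ge1$, the function $f(a,\cdot)$ is concave.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be strings of lengths $a$ and $n+1$, with $n\ge1$. On the grid $\{0,\ldots,a\}\times\{0,\ldots,n+1\}$, allow unit steps to the right and upwards, of weight $0$. Whenever $x_i=y_j$, allow also the step from $(i-1,j-1)$ to $(i,j)$, of weight $1$. Then $L(x;y(s,t])$ is the largest weight of a path from $(0,s)$ to $(a,t)$.

Take heaviest paths from $(0,0)$ to $(a,n+1)$ and from $(0,1)$ to $(a,n)$. The first starts below the second and ends above it. Since distinct edges meet only at vertices, the two paths share a vertex. Exchanging their portions after this vertex gives paths from $(0,0)$ to $(a,n)$ and from $(0,1)$ to $(a,n+1)$, with the same total weight. Hence
\begin{equation}\label{monge}
L(x;y(0,n+1])+L(x;y(1,n])\le L(x;y(0,n])+L(x;y(1,n+1]).
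\end{equation}
Averaging over $x$ and $y$ gives $f(a,n+1)+f(a,n-1)\le2f(a,n)$.
\end{proof}

\begin{lemma}\label{slope}
Uniformly in $0\le i<j\le\ell$,
$$\left|\frac{\Phi(j)-\Phi(i)}{j-i}-\left(1-\frac{k\gamma_k^*}2\right)\right|\le\frac{k\sigma}2+o(1).$$
\end{lemma}

\begin{proof}
By \eqref{mean}, the concave functions $g_m(z):=f(m,mz)/m$ converge, for each $z>0$, to
$$g(z):=\frac{z+1}2\,\gamma_k\left(\frac{z-1}{z+1}\right),\qquad\text{with}\qquad g'(1^\pm)=\frac{\gamma_k^*\mp\sigma}2.$$
The difference quotient of $\Phi$ equals $1-kS$, where $S$ is the slope of the chord of $g_m$ between $(d-kj/2)/m$ and $(d-ki/2)/m$. Fix $\eta\in(0,1/2)$. As $\ell=o(d)$, for large $d$ these two points lie in $[1-\eta,1+\eta]$, whatever $i$ and $j$ are. By concavity,
$$\frac{g_m(1+2\eta)-g_m(1+\eta)}{\eta}\le S\le\frac{g_m(1-\eta)-g_m(1-2\eta)}{\eta}.$$
Letting $d\to\infty$ and then $\eta\to0$, the two bounds tend to $g'(1^+)$ and $g'(1^-)$. Thus $|S-\gamma_k^*/2|\le\sigma/2+o(1)$.
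\end{proof}

\subsection{Proofs For Strings With a Long Block}

Let $\delta:=\varepsilon d^\alpha$, where the constant $\varepsilon>0$ is chosen below, and let $N(s,t)$ be the number of zeros in $Y(s,t]$.

\paragraph{Let $A^d$ be the event that scores and letter counts are close to their means.}
That is, for all integers $0\le s\le t\le2d$, each of
$$L(U;Y(0,s]),\qquad N(s,t),\qquad L(V;Y(t,2d]),\qquad L(X^*;Y)$$
is within $\delta$ of its expectation. These expectations are $f(m,s)$, $(t-s)/k$, $f(m,2d-t)$ and $f(2d,2d)$.

\medskip
From now on, $J$ is the number of letters of the block that are aligned with letters in an arbitrary optimal alignment of $X$ and $Y$.

\begin{lemma}\label{score}
On $A^d$, for $j\in\{0,\ell\}$,
$$\Phi(j)-3\delta\le L(X;Y)\le\Phi(J)+(k+2)\delta.$$
\end{lemma}

\begin{proof}
For the lower bound, cut $Y$ at the integers $d-kj/2$ and $d+kj/2$, and align the three pieces with $U$, the block and $V$. The middle piece scores at least $j-\delta$, and each outer piece at least $f(m,d-kj/2)-\delta$.

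For the upper bound, choose $s\le t$ so that the optimal alignment sends the aligned letters of $U$, of the block and of $V$ into $Y(0,s]$, $Y(s,t]$ and $Y(t,2d]$ respectively. By Lemma~\ref{concave},
\begin{align*}
L(X;Y)&\le J+f(m,s)+f(m,2d-t)+2\delta\\
&\le J+2f\left(m,d-\frac{t-s}2\right)+2\delta.
\end{align*}
Also $J\le N(s,t)\le(t-s)/k+\delta$, so that $t-s\ge kJ-k\delta$. Since $f(m,\cdot)$ is non-decreasing and $1$-Lipschitz, the last line of the display is at most $\Phi(J)+k\delta+2\delta$.
\end{proof}

\begin{lemma}\label{gain}
On $A^d$,
$$L(X^*;Y)-L(X;Y)\ge\frac{\gamma_k^*}2\,\ell+\left(\frac{k\gamma_k^*}2-1\right)J-o(\ell).$$
\end{lemma}

\begin{proof}
Let $n:=\lceil d-kJ/2\rceil$ and $r:=2d-m-n=\lfloor(\ell+kJ)/2\rfloor$. By \eqref{super},
$$f(2d,2d)\ge f(m,n)+f(n,m)+f(r,r)\ge\Phi(J)-J+f(r,r).$$
On $A^d$ we have $L(X^*;Y)\ge f(2d,2d)-\delta$, and so Lemma~\ref{score} gives
$$L(X^*;Y)-L(X;Y)\ge f(r,r)-J-(k+3)\delta.$$
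Here $\delta=o(\ell)$. Since $\ell/2\le r\le(k+1)\ell/2$, the definition of $\gamma_k^*$ gives $f(r,r)=\gamma_k^*(\ell+kJ)/2+o(\ell)$, uniformly in $J$.
\end{proof}

\paragraph{High probability of $A^d$.}
The bounded differences inequality \cite{McD} states that if $Z$ is a function of $n$ independent variables, and changing one of them changes $Z$ by at most $1$, then $\P(|Z-\E Z|>\delta)\le2e^{-2\delta^2/n}$. It applies, with $n=4d$, to each of the at most $13d^2$ random variables in the definition of $A^d$. Hence, for $d$ large enough,
\begin{equation}\label{prob}
1-\P(A^d)\le26d^2e^{-\varepsilon^2d^{2\alpha-1}/2}\le e^{-\varepsilon^2d^{2\alpha-1}/4}.
\end{equation}

\medskip
\begin{proof}[Proof of Theorems~\ref{three} and~\ref{two}]
We first show that, for large $d$, each event under consideration contains $A^d$.

For $K^d$ and $H^d$, take $\varepsilon=1$. If $k\gamma_k^*>2$, then $J\ge0$ shows that the bound of Lemma~\ref{gain} is at least $(\gamma_k^*/2-o(1))\ell$, which gives $K^d$. If $k\gamma_k^*<2$, then $J\le\ell$ shows that it is at least $((k+1)\gamma_k^*/2-1-o(1))\ell$, which gives $H^d$.

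For $E^d$ and $G^d$, condition \eqref{cone} says that
$$2c:=\left|1-\frac{k\gamma_k^*}2\right|-\frac{k\sigma}2>0.$$
Take $\varepsilon=c/(k+6)$. Let $j_0:=0$ if $k\gamma_k^*>2$, and $j_0:=\ell$ if $k\gamma_k^*<2$. By Lemma~\ref{slope}, for large $d$, all the difference quotients of $\Phi$ are at most $-c$ in the first case and at least $c$ in the second. Therefore, on $A^d$, Lemma~\ref{score} gives, for every optimal alignment,
$$c\,|J-j_0|\le\Phi(j_0)-\Phi(J)\le(k+5)\delta<c\,d^\alpha.$$
This is $E^d$ in the first case and $G^d$ in the second.

By \eqref{prob}, the four bounds now hold for all but finitely many $d$. The remaining values are covered by decreasing the constants, since each event has positive probability for every $d\ge1$. Indeed, $G^d$ holds when $X^*=Y=0^{2d}$. When $X^*=Y=1^{2d}$, we have $J=0$ and $L(X^*;Y)-L(X;Y)=\ell\ge d^\beta$. Then $E^d$ and $K^d$ hold, and so does $H^d$ when $k\gamma_k^*<2$, because in that case $\tilde c_H<\gamma_k^*/2<1$.
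\end{proof}

\end{document}
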